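\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbW}{\mathbb W}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
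\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short derivation of the focusing $\Phi^6_1$ measure]{A short derivation of the focusing $\Phi^6_1$ measure from quantum Gibbs states up to the optimal mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"u, Nam and Zhu proved that the focusing $\Phi^6_1$ measure on the circle, with any mass cutoff up to and including the critical one, is the high-temperature limit of Gibbs states of bosons with an attractive three-body interaction. We give a short proof of their theorem. The free Gibbs state is an exact mixture of product states, and in a product state the interaction concentrates around its mean. The Golden--Thompson inequality and the monotonicity of relative entropy then show that the interacting state is close in trace norm to the same mixture with new weights. What remains is a dominated convergence argument. The proof uses no finite-dimensional localization, de Finetti theorem or perturbative expansion, and the cutoff may be sharp. One further lemma lets the interaction range shrink like $\tau^{-1/8}$ in the temperature $\tau$, even at the critical mass.
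\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonlinear Gibbs measure has the formal shape $\sZ^{-1}e^{-\mathcal E(u)}\dif u$, where $\mathcal E$ is the energy of a nonlinear Schr\"odinger equation. Such measures originate in constructive field theory, and since the work of Bourgain \cite{Bou94} they have served as invariant measures for dispersive flows with rough data.

We study the focusing quintic equation on $\T=\R/\Z$. Its energy has no lower bound, so Lebowitz, Rose and Speer \cite{LRS88} restricted the mass and considered, formally,
\[
\dif\mu^K(u)\ \propto\ \exp\Big(-\frac12\int_\T\big(|u'|^2+|u|^2\big)+\frac16\int_\T|u|^6\Big)\one_{\{\|u\|_{L^2}\le K\}}\dif u .
\]
Let $Q\in H^1(\R)$ be the positive even solution of $-Q''+Q=Q^5$, and put $K_c=\|Q\|_{L^2(\R)}$. The measure cannot be normalized when $K>K_c$ \cite{LRS88}. Oh, Sosoe and Tolomeo \cite{OST22} showed that it can be normalized for every $K\le K_c$, the endpoint included.

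The quantum counterpart is a grand-canonical Bose gas at temperature $\tau$, with $n$-body Hamiltonian
\[
\frac12\sum_{i=1}^n(1-\Delta_i)-\frac1{6\tau^2}\sum_{i,j,l\ \mathrm{distinct}}w^\eps(x_i-x_j)\,w^\eps(x_i-x_l)
\]
and at most $K^2\tau$ particles. Here $w^\eps\ge0$ approximates the Dirac mass on the scale $\eps$. L\"u, Nam and Zhu \cite{LNZ26} proved that, as $\tau\to\infty$ and $\eps\to0$, the relative partition function and all reduced density matrices converge to those of $\mu^K$. Their main theorem covers every $K\le K_c$ under the condition $\eps\gtrsim(\log\tau)^{-1/2}$. For $K<K_c$ they allow $\eps\ge\tau^{-1/96}$, and for $K>K_c$ they prove divergence.

Our purpose is to give a short proof of the main theorem of \cite{LNZ26}. The other two results follow with little extra work, in stronger forms. Convergence holds for $\eps\ge\tau^{-1/8}$ and all $K\le K_c$, and divergence for $K>K_c$ needs no relation between $\eps$ and $\tau$.

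The passage from quantum Gibbs states to nonlinear Gibbs measures goes back to Lewin, Nam and Rougerie \cite{LNR15}, who used a variational method, and to Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS17}, who used a perturbative expansion. Focusing models were treated by Rout and Sohinger \cite{RS23,RS25} and, in the canonical ensemble, by Dinh and Rougerie \cite{DR24}. The proof in \cite{LNZ26} is variational. It localizes to low frequencies, estimates the errors that the number cutoff causes in this localization, and compares lower symbols. Farhat and Rout \cite{FR26} later combined the perturbative expansion with Wigner measures. They reach $K_c$ with a sharp cutoff, along a sequence of interaction ranges that is not quantified.

The closest method to ours is the upper-symbol approach of Liang \cite{Lia26a,Lia26b}, developed for nonlocal three-body interactions and for the defocusing $\Phi^4_2$ and $\Phi^4_3$ theories. We follow that approach in reweighting the upper symbol of the free state and bounding the entropy by monotonicity. The representation of a thermal state by a Gaussian mixture of coherent states is due to Glauber and Sudarshan \cite{Gla63,Sud63}. Its consequence that free bosons form a Cox process is classical \cite{Mac75}; see \cite{DNR26} for a recent use in the interacting gas. Our two-sided bound on the partition function is in the spirit of Berezin and Lieb \cite{Ber72,Lie73}. Pinsker's inequality is used as in \cite{LNR21,LNZ26}, and the Poisson law of the particle number in a coherent state also plays a role in \cite{LNZ26}.

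The simplification comes from resolving the coherent states by particle number. The cutoff then acts on each member of the mixture as a scalar, and the particles in each member are independent. The whole quantum problem reduces to one application of the bounded differences inequality.

\section{Formulation of the problem and main results}

\subsection{Classical and quantum models}

\subsubsection*{The general setup}
Let $\gH=L^2(\T;\mathbb C)$, with norm $\|\cdot\|$. The operator $h=\frac12(1-\Delta)$ has eigenfunctions $e_j(x)=e^{2\pi ijx}$ and eigenvalues $\lambda_j=\frac12(1+4\pi^2j^2)$, $j\in\Z$. For $s\ge1$,
\begin{equation}\label{eq:sum}
\sum_{j\in\Z}\min\{\lambda_j^{-1},s^{-1}\}\le\frac1s+2\int_0^\infty\min\Big\{\frac1{2\pi^2x^2},\frac1s\Big\}\dif x\le\frac2{\sqrt s}.
\end{equation}

\subsubsection*{Conventions}
We write $(n)_k=n(n-1)\cdots(n-k+1)$, and $\|\cdot\|_{\gS^1}$ is the trace norm. The constants $C,c>0$ depend only on $K$ and $w$. Limits are taken along an arbitrary sequence of parameters satisfying the stated conditions.

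\subsubsection*{The classical model}
Let $\mu_0$ be the law of $u=\sum_j\alpha_je_j$, where the $\alpha_j$ are independent complex Gaussians with densities $\pi^{-1}\lambda_je^{-\lambda_j|\alpha|^2}$. Define
\[
\cW(u)=\tfrac16\|u\|_{L^6}^6,\qquad Y(u)=\one_{\{\|u\|\le K\}}e^{\cW(u)},\qquad \sZ^K=\int Y\dif\mu_0 .
\]
Since $\mu_0$ has full support in $\gH$, we have $\sZ^K>0$. The only fact we import about the classical model is
\begin{equation}\label{eq:OST}
\sZ^K<\infty\ \text{ for }K\le K_c,\qquad \sZ^K=\infty\ \text{ for }K>K_c ;
\end{equation}
see \cite[Theorems 1.1 and 1.4]{OST22} and \cite{LRS88}. The first half is what makes $\dif\mu^K=Y\dif\mu_0/\sZ^K$ a probability measure for $K\le K_c$.

\begin{assumption}\label{ass:w}
The function $w:\R\to[0,\infty)$ is measurable, bounded, even and compactly supported, with $\int w=1$. For $x\in\T$ we set $w^\eps(x)=\sum_{m\in\Z}\eps^{-1}w((x+m)/\eps)$.
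\end{assumption}

This assumption is in force throughout. We put
\[
\cW^\eps(u)=\frac16\int_\T(w^\eps*|u|^2)^2|u|^2\dif x,\qquad b=\|w^\eps\|_{L^\infty}^2 .
\]
For small $\eps$ the translates in $w^\eps$ do not overlap, so that $b=\eps^{-2}\|w\|_{L^\infty}^2$.

\subsubsection*{The quantum model}
Let $\gF=\bigoplus_{n\ge0}\gH^{(n)}$ with $\gH^{(n)}=L^2_{\rm sym}(\T^n)$, and let $\cN$ be the number operator. On $\gH^{(n)}$, the operator $\bbH_{\tau,0}$ acts as $\tau^{-1}\sum_{i=1}^nh_i$, and $\bbW_\tau$ is multiplication by
\[
V_n(x_1,\dots,x_n)=\frac1{6\tau^3}\sum_{i,j,l\ \mathrm{distinct}}w^\eps(x_i-x_j)\,w^\eps(x_i-x_l).
\]
Set $\bbH_\tau=\bbH_{\tau,0}-\bbW_\tau$. For a bounded cutoff $f\ge0$ with compact support, define
\[
\cZ_{\tau,0}=\Tr e^{-\bbH_{\tau,0}},\quad \Gamma_{\tau,0}=\frac{e^{-\bbH_{\tau,0}}}{\cZ_{\tau,0}},\qquad
\cZ^f_\tau=\Tr\big[e^{-\bbH_\tau}f(\cN/\tau)\big],\quad \Gamma^f_\tau=\frac{e^{-\bbH_\tau}f(\cN/\tau)}{\cZ^f_\tau}.
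\]
The reduced density matrices of a state $\Gamma=\bigoplus_n\Gamma_n$ are $\Gamma^{(k)}=\sum_{n\ge k}\binom nk\Tr_{k+1\to n}\Gamma_n$.

\begin{assumption}\label{ass:f}
For $K>0$ and $0\le\eta<K^2$, the cutoff $f_\eta$ satisfies $\one_{[0,K^2-\eta]}\le f_\eta\le\one_{[0,K^2]}$.
\end{assumption}

This class contains the smooth cutoffs of \cite[Assumption 2.2]{LNZ26}, and $\eta=0$ gives the sharp cutoff.

\subsection{Main results}

The first statement is \cite[Theorem 2.3]{LNZ26}, without its conditions that $f_\eta$ be smooth and $\eta\ge\tau^{-1/64}$.

\begin{theorem}[\textbf{The focusing $\Phi^6_1$ measure up to the optimal mass}]\label{thm:main}
Let $0<K\le K_c$, let $f_\eta$ satisfy Assumption~\ref{ass:f}, and put $M=(2\|w\|_{L^\infty}^2+1)(K^2+4)^3$. Suppose that $\tau\to\infty$ and $\eps,\eta\to0$ with $\eps\ge M(\log\tau)^{-1/2}$. Then
\begin{equation}\label{eq:main1}
\frac{\cZ^{f_\eta}_\tau}{\cZ_{\tau,0}}\longrightarrow\sZ^K,
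\end{equation}
and, for every $k\ge1$,
\begin{equation}\label{eq:main2}
\Big\|\frac{k!}{\tau^k}(\Gamma^{f_\eta}_\tau)^{(k)}-\int\proj{u^{\otimes k}}\dif\mu^K(u)\Big\|_{\gS^1}\longrightarrow0 .
\end{equation}
\end{theorem}

The next result contains both Theorem~\ref{thm:main} and the subcritical result \cite[Theorem 2.4]{LNZ26}. We state it separately because it needs one more lemma.

\begin{theorem}[\textbf{Polynomial interaction range, including the threshold}]\label{thm:poly}
Theorem~\ref{thm:main} remains true when the lower bound on $\eps$ is replaced by $\eps\ge\tau^{-1/8}$.
\end{theorem}

We do not claim that the exponent $1/8$ is optimal, and the argument does not reach the dilute scale $\eps\ll\tau^{-1}$. Above the threshold, we can drop the restriction on $\eps$ made in \cite[Theorem 2.8]{LNZ26}.

\begin{theorem}[\textbf{Divergence above the threshold}]\label{thm:blow}
Let $K>K_c$, and let $g\ge\one_{[0,K^2]}$ be bounded and compactly supported. Then $\cZ^g_\tau/\cZ_{\tau,0}\to\infty$ as $\tau\to\infty$ and $\eps\to0$, at arbitrary relative rates.
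\end{theorem}

\subsection{Outline of the proof}

Let $u=\sum_j\alpha_je_j$ have law $\mu_0$, and let $\Pi$ be an independent Poisson process of rate one. Define
\begin{equation}\label{eq:field}
u_\tau=\sum_{j\in\Z}t_j\alpha_je_j,\quad t_j=\Big(\frac{\lambda_j/\tau}{e^{\lambda_j/\tau}-1}\Big)^{1/2},\qquad v=\frac{u_\tau}{\|u_\tau\|},\qquad N=\Pi\big(\tau\|u_\tau\|^2\big).
\end{equation}
Given $u$, the variable $N$ is Poisson with mean $\tau\|u_\tau\|^2$. For a cutoff $f$, set
\begin{equation}\label{eq:Y}
Y_\tau=f(N/\tau)\exp\Big(\frac{(N)_3}{\tau^3}\cW^\eps(v)\Big),\qquad \gamma^{(k)}_\tau=\frac{(N)_k}{\tau^k}\proj{v^{\otimes k}} .
\end{equation}
The first half of the proof is the following non-asymptotic estimate, in which the mass threshold plays no role.

\begin{proposition}\label{prop:quantum}
Let $K,\tau,\eps>0$. Let $f\ge0$ be bounded and vanish outside $[0,K^2]$, with $f(n/\tau)>0$ for some integer $n\ge0$. Put $\delta=K^{10}b^2/(32\tau)$. Then
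\begin{equation}\label{eq:Zbound}
\E Y_\tau\le\frac{\cZ^f_\tau}{\cZ_{\tau,0}}\le e^\delta\,\E Y_\tau ,
\end{equation}
and, for every $k\ge1$,
\begin{equation}\label{eq:Gbound}
\Big\|\frac{k!}{\tau^k}(\Gamma^f_\tau)^{(k)}-\frac{\E[Y_\tau\gamma_\tau^{(k)}]}{\E Y_\tau}\Big\|_{\gS^1}\le K^{2k}\sqrt{2\delta}.
\end{equation}
\end{proposition}

The second half is purely classical. We show that $Y_\tau\to Y(u)$ in probability, and that $Y_\tau$ is uniformly integrable because of \eqref{eq:OST}.

\subsubsection*{Organization of the paper}
Section~\ref{sec:quantum} proves Proposition~\ref{prop:quantum}, Section~\ref{sec:classical} studies $Y_\tau$, and Section~\ref{sec:end} deduces the theorems. Subsection~\ref{sec:poly} is needed only for Theorem~\ref{thm:poly}.

\section{From the quantum model to a random field}\label{sec:quantum}

\subsection{Three standard inequalities}

\begin{enumerate}
\item[(a)] \emph{Golden--Thompson} \cite[Section 8.1]{Sim05}. If $H,V$ are self-adjoint, $e^{-H}$ is trace class and $V$ is bounded, then $\Tr e^{-H+V}\le\Tr(e^{-H}e^V)$.
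\item[(b)] \emph{Relative entropy} \cite[Chapter 5]{OP93}. For states $\Gamma,\Gamma'$, the quantity $\cH(\Gamma',\Gamma)=\Tr\Gamma'(\log\Gamma'-\log\Gamma)$ is lower semicontinuous in trace norm and does not increase under partial traces. It satisfies Pinsker's inequality $\|\Gamma'-\Gamma\|_{\gS^1}^2\le2\cH(\Gamma',\Gamma)$.
\item[(c)] \emph{Bounded differences} \cite{McD89}; see also the proof of \cite[Theorem 6.2]{BLM13}. Let $G$ be a function of $n$ independent random variables that changes by at most $\ell$ when any one of them is changed. Then $\E e^G\le e^{\E G+n\ell^2/8}$.
\end{enumerate}

\subsection{The free Gibbs state as a mixture of product states}

Let $\Psi=v^{\otimes N}$, a random unit vector in $\gF$ (the vacuum if $N=0$). The next lemma is the Glauber--Sudarshan formula, written sector by sector.

\begin{lemma}\label{lem:free}
We have $\Gamma_{\tau,0}=\E\proj\Psi$.
\end{lemma}

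\begin{proof}
Averaging over $N$ first gives
\[
\E\proj\Psi=\bigoplus_{n\ge0}\E\Big[e^{-\tau\|u_\tau\|^2}\frac{\tau^n}{n!}\proj{u_\tau^{\otimes n}}\Big].
\]
The component of $u_\tau^{\otimes n}/\sqrt{n!}$ on the basis vector with occupation numbers $(n_j)$, $\sum_jn_j=n$, is $\prod_j(t_j\alpha_j)^{n_j}/\sqrt{n_j!}$. The phases of the $\alpha_j$ are uniform and independent of each other and of the moduli, so all off-diagonal entries vanish. The variables $s_j=\tau|t_j\alpha_j|^2$ are independent and exponential with rates $e^{\lambda_j/\tau}-1$. Hence the diagonal entry is
\[
\prod_j\E\Big[e^{-s_j}\frac{s_j^{n_j}}{n_j!}\Big]=\prod_j(1-e^{-\lambda_j/\tau})\,e^{-n_j\lambda_j/\tau},
\]
which is the corresponding eigenvalue of $\Gamma_{\tau,0}$.
\end{proof}

\subsection{Free energy upper and lower bounds}

\begin{lemma}\label{lem:compare}
Let $H,V$ be self-adjoint operators on a separable Hilbert space, with $V$ bounded and $\Tr[(1+|H|)e^{-H}]<\infty$. Suppose that $e^{-H}=\int\proj\psi\dif\nu$, where $\nu$ is a finite measure and $\psi$ is a measurable family of unit vectors. Put $a=\langle\psi,V\psi\rangle$, and assume that
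\begin{equation}\label{eq:conc}
\langle\psi,e^V\psi\rangle\le e^{a+\delta}\qquad\nu\text{-almost everywhere.}
\end{equation}
Let $Z=\Tr e^{-H+V}$ and $z=\int e^a\dif\nu$. Then $z\le Z\le e^\delta z$, and the states
\[
\Gamma=\frac{e^{-H+V}}Z,\qquad \Gamma'=\frac1z\int e^a\proj\psi\dif\nu
\]
satisfy $\|\Gamma-\Gamma'\|_{\gS^1}\le\sqrt{2\delta}$.
\end{lemma}

\begin{proof}
By (a) and \eqref{eq:conc},
\[
Z\le\Tr(e^{-H}e^V)=\int\langle\psi,e^V\psi\rangle\dif\nu\le e^\delta z .
\]

For the other assertions, add a constant to $H$ and rescale $\nu$ so that $\nu$ is a probability measure. Then $\rho=e^{-H}$ is a state. For every bounded probability density $F$ with respect to $\nu$,
\begin{equation}\label{eq:upper}
\cH\Big(\int F\proj\psi\dif\nu,\ \rho\Big)\le\int F\log F\dif\nu .
\end{equation}
This is the known entropy inequality for upper symbols (see \cite[Lemma B.1]{Lia26a}), and we recall the proof. Suppose that $F$ takes finitely many values $F_i$ on sets $E_i$, and put $\rho_i=\int_{E_i}\proj\psi\dif\nu$. The two states in \eqref{eq:upper} are partial traces of $\bigoplus_iF_i\rho_i$ and $\bigoplus_i\rho_i$, whose relative entropy is $\sum_i\nu(E_i)F_i\log F_i$. So (b) gives \eqref{eq:upper}. A general $F$ is a uniform limit of such densities, and lower semicontinuity applies.

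Take $F=e^a/z$. Then \eqref{eq:upper} reads $\cH(\Gamma',\rho)\le\Tr(V\Gamma')-\log z$. Since $\Gamma'\le\|F\|_{L^\infty}e^{-H}$, the state $\Gamma'$ has finite energy and finite entropy. We may therefore use $\log\Gamma=\log\rho+V-\log Z$ to obtain
\[
0\le\cH(\Gamma',\Gamma)=\cH(\Gamma',\rho)-\Tr(V\Gamma')+\log Z\le\log\frac Zz\le\delta .
\]
Thus $z\le Z$, and Pinsker's inequality gives the trace norm bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:quantum}}

\textbf{Step 1: Concentration in a product state.}
Fix a unit vector $v\in\gH$ and $n\le K^2\tau$. In the state $v^{\otimes n}$, the positions $x_1,\dots,x_n$ are independent with density $|v|^2$. Hence
\[
\langle v^{\otimes n},V_nv^{\otimes n}\rangle=\frac{(n)_3}{\tau^3}\cW^\eps(v).
\]
Each $x_i$ occurs in at most $3n^2$ terms of the sum defining $V_n$, and each term lies in $[0,b]$. Changing $x_i$ thus changes $V_n$ by at most $\ell=K^4b/(2\tau)$. As $n\ell^2/8\le\delta$, inequality (c) yields
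\begin{equation}\label{eq:product}
\langle v^{\otimes n},e^{V_n}v^{\otimes n}\rangle\le\exp\big(\langle v^{\otimes n},V_nv^{\otimes n}\rangle+\delta\big).
\end{equation}

\textbf{Step 2: The partition function and the state.}
Work on the sum of the finitely many sectors $\gH^{(n)}$ with $f(n/\tau)>0$. Apply Lemma~\ref{lem:compare} there, with
\[
e^{-H}=f(\cN/\tau)\Gamma_{\tau,0},\qquad V=\bbW_\tau,\qquad \psi=\Psi,\qquad \dif\nu=f(N/\tau)\dif\Prob .
\]
On these sectors $V$ is bounded and $H$ differs from $\bbH_{\tau,0}$ by a bounded operator, so the trace condition holds. Lemma~\ref{lem:free} gives the representation of $e^{-H}$, and \eqref{eq:product} gives \eqref{eq:conc}. Since $\cN$ commutes with $\bbH_{\tau,0}$ and $\bbW_\tau$, we have $Z=\cZ^f_\tau/\cZ_{\tau,0}$ and $\Gamma=\Gamma^f_\tau$. Also $z=\E Y_\tau$. This proves \eqref{eq:Zbound}, together with
\begin{equation}\label{eq:state}
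\Big\|\Gamma^f_\tau-\frac{\E\big[Y_\tau\proj\Psi\big]}{\E Y_\tau}\Big\|_{\gS^1}\le\sqrt{2\delta}.
\end{equation}

\textbf{Step 3: The density matrices.}
Both states in \eqref{eq:state} commute with $\cN$ and are supported on $\{\cN\le K^2\tau\}$. On such operators, the linear map
\[
\Gamma\longmapsto\frac{k!}{\tau^k}\Gamma^{(k)}=\sum_{k\le n\le K^2\tau}\frac{(n)_k}{\tau^k}\Tr_{k+1\to n}\Gamma_n
\]
increases the trace norm by a factor of at most $K^{2k}$. It sends $\proj\Psi$ to $\gamma^{(k)}_\tau$, so \eqref{eq:state} implies \eqref{eq:Gbound}.\qed

\section{From the random field to the focusing $\Phi^6_1$ measure}\label{sec:classical}

In this section $f=f_\eta$ satisfies Assumption~\ref{ass:f}, and $\tau\to\infty$, $\eps,\eta\to0$. We introduce the field
\[
\phi=\sqrt{N/\tau}\;v,
\]
whose mass is exactly $N/\tau$. Since $(N)_3\le N^3$,
\begin{equation}\label{eq:Yphi}
Y_\tau\le\one_{\{\|\phi\|\le K\}}e^{\cW^\eps(\phi)}\le e^{bK^6/6}.
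\end{equation}
We also record that
\begin{equation}\label{eq:W}
\cW^\eps(p)\le\cW(p),\qquad |\cW^\eps(p)-\cW^\eps(q)|\le bK^5\|p-q\|\quad\text{if }\|p\|,\|q\|\le K .
\end{equation}
The first bound follows from the inequalities of H\"older and Young, because $\|w^\eps\|_{L^1}=1$. For the second, $\cW^\eps$ is a trilinear form in $|p|^2\in L^1$ of norm at most $b/6$, and $\||p|^2-|q|^2\|_{L^1}\le2K\|p-q\|$.

Finally, $\|u\|^2$ is the sum of $|\alpha_0|^2$, which is exponential with rate $1/2$, and an independent variable. Therefore
\begin{equation}\label{eq:density}
\|u\|^2\ \text{has a density bounded by }1/2 .
\end{equation}

\subsection{Convergence in probability}

\begin{lemma}\label{lem:prob}
For $\tau\ge1$ we have $\E\|\phi-u\|^2\le6\tau^{-1/2}$. Moreover, for every $K>0$ and $k\ge1$, and with no relation among $\tau,\eps,\eta$,
\[
Y_\tau\to Y(u),\qquad \big\|\gamma^{(k)}_\tau-\proj{u^{\otimes k}}\big\|_{\gS^1}\to0\qquad\text{in probability.}
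\]
\end{lemma}

\begin{proof}
From $1-x\le e^{-x}\le x/(e^x-1)\le1$ we get $(1-t_j)^2\le1-t_j^2\le\min\{1,\lambda_j/\tau\}$. The Fourier coefficients of $u-u_\tau$ are thus independent centered Gaussians with variances
\begin{equation}\label{eq:var}
(1-t_j)^2\lambda_j^{-1}\le\min\{\lambda_j^{-1},\tau^{-1}\}.
\end{equation}
By \eqref{eq:sum}, $\E\|u-u_\tau\|^2\le2\tau^{-1/2}$. With $m=\tau\|u_\tau\|^2$, we have
\begin{equation}\label{eq:poisson}
\tau\|\phi-u_\tau\|^2=(\sqrt N-\sqrt m)^2\le\frac{(N-m)^2}m .
\end{equation}
The right side has conditional mean $1$ given $u$. Hence $\E\|\phi-u\|^2\le4\tau^{-1/2}+2\tau^{-1}\le6\tau^{-1/2}$.

At each point of $\T$, the field $u-u_\tau$ is a complex Gaussian of variance $\E\|u-u_\tau\|^2$. So
\[
\E\|u-u_\tau\|_{L^6}^6=6\big(\E\|u-u_\tau\|^2\big)^3\to0,
\]
and in the same way $u\in L^6$ almost surely. Every subsequence therefore has a further subsequence along which, almost surely,
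\[
v\to u/\|u\|\ \text{ in }L^6,\qquad N/\tau=\|\phi\|^2\to\|u\|^2 .
\]
Along it, $(N)_k/\tau^k\to\|u\|^{2k}$, which gives the limit of $\gamma_\tau^{(k)}$. Also $w^\eps*|v|^2\to|u|^2/\|u\|^2$ in $L^3$, since $w^\eps$ is an approximate identity. The exponent in \eqref{eq:Y} thus tends to $\cW(u)$. Lastly, $f_\eta(N/\tau)\to\one_{\{\|u\|\le K\}}$, because $\|u\|\ne K$ almost surely by \eqref{eq:density}.
\end{proof}

\subsection{Uniform integrability: the logarithmic regime}

\begin{lemma}\label{lem:log}
Under the hypotheses of Theorem~\ref{thm:main}, the sequence $Y_\tau$ is uniformly integrable.
\end{lemma}

\begin{proof}
Let $r=\tau^{-1/8}$ and
\[
B=\{\|\phi-u\|>r\}\cup\{K<\|u\|\le K+r\}.
\]
Lemma~\ref{lem:prob}, Markov's inequality and \eqref{eq:density} give $\Prob(B)\le C\tau^{-1/8}$. Outside $B$, the condition $\|\phi\|\le K$ forces $\|u\|\le K$, and then $\cW^\eps(\phi)\le\cW(u)+bK^5r$ by \eqref{eq:W}. In view of \eqref{eq:Yphi},
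\[
Y_\tau\le e^{bK^5r}\,Y(u)+e^{bK^6/6}\one_B .
\]
For large $\tau$ we have $b\le\|w\|_{L^\infty}^2M^{-2}\log\tau$. Since $M\ge2\|w\|_{L^\infty}^2K^6$ and $M\ge64$, it follows that $e^{bK^6/6}\le\tau^{1/768}$ and $br\to0$. The first term is therefore eventually at most $2Y(u)$, which is integrable by \eqref{eq:OST}. The second tends to zero in $L^1$.
\end{proof}

\subsection{Uniform integrability: the polynomial regime}\label{sec:poly}

When $\eps$ is a power of $\tau$, the shell $\{K<\|u\|\le K+r\}$ is too likely to be discarded. We move it back into the ball by slightly contracting the low modes, which changes probabilities only by a bounded factor.

\begin{lemma}\label{lem:poly}
Under the hypotheses of Theorem~\ref{thm:poly}, the sequence $Y_\tau$ is uniformly integrable.
\end{lemma}

\begin{proof}
Take $\tau$ large, so that $b\le C\tau^{1/4}$. Let $P=\one(h\le\sqrt\tau)$ and $P^\perp=1-P$. By \eqref{eq:sum}, $P$ has rank $d\le2\tau^{1/4}$. This time we set $r=4\tau^{-1/4}$ and
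\[
B=\{\|\phi-u\|>r\}\cup\{\|P^\perp u\|>K/2\}.
\]

\textbf{Step 1: The event $B$ is exponentially unlikely.}
Let $s\ge1$, and let $X$ have independent centered complex Gaussian Fourier coefficients with variances $\sigma_j\le\min\{\lambda_j^{-1},s^{-1}\}$. By \eqref{eq:sum},
\[
\E e^{s\|X\|^2/2}=\prod_j(1-s\sigma_j/2)^{-1}\le e^{s\sum_j\sigma_j}\le e^{2\sqrt s}.
\]
Apply this to $X=u-u_\tau$ with $s=\tau$, using \eqref{eq:var}, and to $X=P^\perp u$ with $s=\sqrt\tau$. Markov's inequality gives
\[
\Prob\big(\|u-u_\tau\|>3\tau^{-1/4}\big)\le e^{-\sqrt\tau},\qquad
\Prob\big(\|P^\perp u\|>K/2\big)\le e^{2\tau^{1/4}-K^2\sqrt\tau/8}.
\]
For a Poisson variable of mean $m$, Chernoff's inequality bounds the upper tail at $y\ge m$, and the lower tail at $0<y\le m$, by
\[
e^{-y\log(y/m)+y-m}\le e^{-(\sqrt y-\sqrt m)^2}.
\]
Here we used $\log t\ge1-1/t$ with $t=\sqrt{y/m}$. The identity in \eqref{eq:poisson} now yields $\Prob(\|\phi-u_\tau\|>\tau^{-1/4})\le2e^{-\sqrt\tau}$. Altogether, $\Prob(B)\le Ce^{-c\sqrt\tau}$.

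\textbf{Step 2: Contraction of the low modes.}
Let $\theta=2r/K$, which is at most $1/2$ for large $\tau$, and put
\[
\tilde u=u-\theta Pu=(1-\theta)u+\theta P^\perp u .
\]
Outside $B$, the condition $\|\phi\|\le K$ implies
\[
\|\tilde u\|\le(1-\theta)(K+r)+\theta K/2\le K,\qquad \|\phi-\tilde u\|\le r+\theta(K+r)\le4r .
\]
Since $br\le C$, the bounds \eqref{eq:Yphi} and \eqref{eq:W} give
\[
Y_\tau\le C\,Y(\tilde u)+e^{C\tau^{1/4}}\one_B .
\]
The last term tends to zero in $L^1$ by Step 1. The density of $(1-\theta)\alpha_j$ is at most $(1-\theta)^{-2}$ times that of $\alpha_j$. So the law of $\tilde u$ is bounded by $(1-\theta)^{-2d}\mu_0\le C\mu_0$, because $\theta d\le16/K$. Hence
\[
\E\big[Y(\tilde u)\one_{\{Y(\tilde u)>R\}}\big]\le C\int_{\{Y>R\}}Y\dif\mu_0 .
\]
By \eqref{eq:OST}, the right side tends to zero as $R\to\infty$, and it does not depend on $\tau$.
\end{proof}

\section{Conclusion of the proofs}\label{sec:end}

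\subsection{Convergence of the partition function and of the density matrices}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:poly}]
By Lemma~\ref{lem:prob}, $Y_\tau\to Y(u)$ and $Y_\tau\gamma^{(k)}_\tau\to Y(u)\proj{u^{\otimes k}}$ in probability, the latter in trace norm. We have $\|Y_\tau\gamma^{(k)}_\tau\|_{\gS^1}\le K^{2k}Y_\tau$, and $Y_\tau$ is uniformly integrable by Lemma~\ref{lem:log} or Lemma~\ref{lem:poly}. Vitali's theorem gives
\[
\E Y_\tau\to\sZ^K,\qquad \E\big[Y_\tau\gamma^{(k)}_\tau\big]\to\sZ^K\int\proj{u^{\otimes k}}\dif\mu^K(u)\quad\text{in }\gS^1 .
\]
In both regimes $\delta\le C\eps^{-4}\tau^{-1}\to0$. Proposition~\ref{prop:quantum} now yields \eqref{eq:main1} and \eqref{eq:main2}.
\end{proof}

\begin{remark}
Let $\eps$ be fixed, and let $f=g\ge0$ be continuous, compactly supported and not identically zero. Then $Y_\tau$ is uniformly bounded, and it tends to $g(\|u\|^2)e^{\cW^\eps(u)}$ in probability by the proof of Lemma~\ref{lem:prob}. So Proposition~\ref{prop:quantum} also gives the convergence to the Hartree measure stated in \cite[Theorem 2.7]{LNZ26}.
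\end{remark}

\subsection{Divergence above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
Take $f=\one_{[0,K^2]}\le g$. The lower bound in \eqref{eq:Zbound} holds for all $\tau$ and $\eps$. Together with Lemma~\ref{lem:prob}, Fatou's lemma and \eqref{eq:OST}, it gives
\[
\liminf\frac{\cZ^g_\tau}{\cZ_{\tau,0}}\ge\liminf\frac{\cZ^f_\tau}{\cZ_{\tau,0}}\ge\liminf\E Y_\tau\ge\sZ^K=\infty.\qedhere
\]
\end{proof}

\end{document}
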